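\documentclass[11pt]{article}
\usepackage[a4paper,hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Short proofs of contraction rates for reflection couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Eberle's two theorems on exponential contraction of
diffusions in concave Kantorovich distances, with the original distances and
rates. For a single diffusion, a chord inequality reduces the estimate at large
distances to one line, and one application of It\^o's formula finishes the
argument. The theorem for interacting diffusions is deduced from this by letting
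the interaction act only at discrete times. This removes the approximate
componentwise reflection coupling from the proof, and one hypothesis from the
statement.
\end{abstract}

\section{Introduction}

Let $b:\R^d\to\R^d$ be locally Lipschitz, let $\sigma$ be a constant invertible
$d\times d$ matrix, and write $p_t$ for the transition kernels of
\begin{equation}\label{sde}
dX_t\ =\ b(X_t)\,dt+\sigma\,dB_t ,
\end{equation}
where $B$ is a Brownian motion in $\R^d$. We are interested in the rate at which
$\mu p_t$ and $\nu p_t$ approach each other when $b$ is dissipative only at large
distances.

Coupling by reflection is due to Lindvall and Rogers \cite{LR}, see also
\cite{CL}. Concave functions of the distance were combined with couplings by Chen
and Wang \cite{CW} and by Hairer and Mattingly \cite{HM}. Eberle \cite{EbCR,Eb}
found an explicit concave function $f$ and an explicit rate $c$ for which the
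reflection coupling contracts $f(\|x-y\|)$ on average \cite[Theorem 1]{Eb}. He
extended the resulting Kantorovich contraction to product spaces
\cite[Theorem 7]{Eb}. The following situation is typical.

\begin{example}[{\bf Non-convex confinement}]
Let $\sigma=I$ and $b=-\nabla U/2$, where $U\in C^2(\R^d)$ is uniformly convex
outside a ball. The first theorem gives exponential contraction for this process.
The second gives a rate independent of $n$ for $n$ such particles with a
sufficiently weak Lipschitz mean-field interaction.
\end{example}

The closest later work known to us keeps the arguments of \cite{Eb}. The
differential inequality for $f$ is verified by the same computation in
\cite[Section 2.1]{DEGZ}, and interacting systems are treated in \cite{DEGZ,LWZ}
with the same approximate componentwise reflection coupling. Other auxiliary
functions \cite{LW,LWZ} and maximum principles \cite{Po} lead to related bounds,
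but in other distances and with other constants.

Here we prove both theorems in full, using only textbook facts. The statements,
the coupling and the function $f$ are Eberle's. The proofs are simpler in the
following respects.

\emph{A single diffusion.} As in \cite{Eb}, we check a differential inequality
for $f$ and then apply It\^o's formula. This outline is kept because the theorem
implies the inequality, cf.\ Remark \ref{remnec}. The only part of the inequality
that is not built into the definition of $f$ concerns large distances. In
\cite{Eb,DEGZ} it is obtained by evaluating an integral, bounding the result, and
inserting the bound into a second chain of estimates. All of this is replaced by
the single line (\ref{tail}), which also proves slightly more. The idea is to use
the concavity of an auxiliary function $\Phi$ under the integral sign, whereas
\cite{Eb} uses it only to compare two points. Moreover, by homogeneity of the
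norm, no equations for the distance process or its square are needed.

\emph{Interacting diffusions.} Here the method is different. Components that have
met are separated again by the interaction. For this reason,
\cite[Sections 6 and 7]{Eb} constructs a regularized mixture of reflection and
synchronous couplings, proves an It\^o formula across the diagonals, and controls
the error of the regularization. We instead alternate between independent motion
of the components and a deterministic step along the interaction. The first
theorem applies as it stands to the former, and the triangle inequality handles
the latter. The ingredients are known: this is a Lie--Trotter splitting
\cite{Tr}, and composition and $\ell^1$ tensorization of Kantorovich contractions
are standard for Markov chains, see Ollivier \cite{Ol}, and \cite{EM} for
perturbation results. We have not seen them used to prove this theorem.

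\medskip
We recall the \emph{reflection coupling} $(X_t,Y_t)$ of \cite{LR}. The initial
pair is arbitrary and independent of $B$, the process $X$ solves (\ref{sde}), and
with $Z_t=X_t-Y_t$ and $T=\inf\{t\ge0:Z_t=0\}$,
\[
dY_t=b(Y_t)\,dt+\sigma(I-2e_te_t^\top)\,dB_t\quad\mbox{for }t<T,\qquad
e_t=\frac{\sigma^{-1}Z_t}{|\sigma^{-1}Z_t|}.
\]
For $t\ge T$ one puts $Y_t=X_t$. By L\'evy's characterization, $Y$ also has
transition kernels $p_t$. Subtracting the two equations gives
\begin{equation}\label{Z}
dZ_t\ =\ (b(X_t)-b(Y_t))\,dt+\frac{2Z_t}{|\sigma^{-1}Z_t|}\;e_t\cdot dB_t
\qquad\mbox{for }t<T.
\end{equation}
Thus the noise acts only along the line through $0$ and $Z_t$.

Sections \ref{sec2} and \ref{sec3} contain the statements. The first theorem is
proved in Section \ref{sec4}, the second in Sections \ref{sec5} and \ref{sec6}.

\section{Main result for reflection coupling}\label{sec2}

Fix a norm $\|z\|=\sqrt{z\cdot Gz}$ with $G$ symmetric and positive definite, and
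put $\alpha=\sup_{\|z\|=1}|\sigma^{-1}z|^2$. Let $\kappa:(0,\infty)\to\R$ be a
continuous function such that
\begin{equation}\label{kappa}
(x-y)\cdot G(b(x)-b(y))\ \le\ -\frac{\kappa(\|x-y\|)}{2}\,
\frac{\|x-y\|^4}{|\sigma^{-1}(x-y)|^2}\qquad\mbox{for }x\ne y,
\end{equation}
\begin{equation}\label{ass}
\liminf_{r\to\infty}\kappa(r)>0,\qquad \int_0^1r\kappa(r)^-\,dr<\infty .
\end{equation}
In \cite{Eb}, $\kappa$ is the largest function satisfying (\ref{kappa}). Taking
$y=0$ shows that $x\cdot Gb(x)\le C(1+|x|^2)$, so solutions of (\ref{sde}) do not
explode.

Let $R_0=\inf\{s\ge0:\kappa(r)\ge0\mbox{ for all }r>s\}$, and fix any $R>R_0$
such that
\begin{equation}\label{R}
\kappa(r)\,(R^2-R_0^2)\ \ge\ 8\qquad\mbox{for all }r\ge R.
\end{equation}
Following \cite{Eb}, define
\[
\varphi(r)=\exp\Big(-\frac14\int_0^rs\kappa(s)^-\,ds\Big),\qquad
\Phi(r)=\int_0^r\varphi(s)\,ds,\qquad
\frac1\lambda=\int_0^R\frac{\Phi(s)}{\varphi(s)}\,ds,
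\]
\[
g(r)=1-\frac\lambda2\int_0^{r\wedge R}\frac{\Phi(s)}{\varphi(s)}\,ds,\qquad
f(r)=\int_0^r\varphi(s)g(s)\,ds,\qquad c=\frac\lambda\alpha .
\]
The function $\varphi$ decreases from $1$ and is constant on $[R_0,\infty)$. The
function $g$ decreases from $1$ and equals $1/2$ on $[R,\infty)$. Hence $\Phi$
and $f$ are concave, and
\begin{equation}\label{basic}
0\le f\le\Phi,\qquad \varphi(R_0)/2\le f'\le1 .
\end{equation}

\begin{thm}[{\bf Contraction of the reflection coupling}]\label{thm1}
For $S_t=e^{ct}f(\|X_t-Y_t\|)$ and $0\le s\le t$, we have
$\E[S_t\,|\,\mathcal F_s]\le S_s$, where $(\mathcal F_t)$ is the underlying
filtration. In particular, $t\mapsto e^{ct}\,\E[f(\|X_t-Y_t\|)]$ is
non-increasing on $[0,\infty)$.
\end{thm}

\begin{remark}[{\bf The original constants}]
The radius used in \cite{Eb} is
\[
R_1=\inf\{s\ge R_0:\ \kappa(r)\,s(s-R_0)\ge8\mbox{ for all }r\ge s\}.
\]
By continuity, $R_1>R_0$ and $\kappa(r)R_1(R_1-R_0)\ge8$ for $r\ge R_1$. Since
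$R_1^2-R_0^2\ge R_1(R_1-R_0)$, the choice $R=R_1$ satisfies (\ref{R}). It gives
exactly the function $f$ and the rate $c$ of \cite[Theorem 1]{Eb}. Any smaller
$R$ satisfying (\ref{R}) gives a larger rate.
\end{remark}

Let $W_f(\mu,\nu)$ be the infimum of $\int f(\|x-y\|)\,\eta(dx\,dy)$ over all
couplings $\eta$ of $\mu$ and $\nu$, and define $W^1$ in the same way with the
cost $\|x-y\|$. Infinite values are allowed throughout. Minimizing over the
initial coupling in Theorem \ref{thm1} and using (\ref{basic}) gives the
following.

\begin{coroll}[{\bf Kantorovich bounds}]
For all probability measures $\mu,\nu$ on $\R^d$ and all $t\ge0$,
\[
W_f(\mu p_t,\nu p_t)\le e^{-ct}\,W_f(\mu,\nu),\qquad
W^1(\mu p_t,\nu p_t)\le2\varphi(R_0)^{-1}e^{-ct}\,W^1(\mu,\nu).
\]
\end{coroll}

\section{Main result for product spaces}\label{sec3}

Now let $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$, and let $p_t$ be the transition
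kernels of
\begin{equation}\label{system}
dX^i_t\ =\ \big(b_0^i(X^i_t)+\gamma^i(X_t)\big)\,dt+dB^i_t,\qquad i=1,\dots,n,
\end{equation}
with independent Brownian motions $B^i$. Suppose that each $b_0^i$ satisfies the
assumptions of Section \ref{sec2} on $\R^{d_i}$ with $\sigma=G=I$, and denote the
associated objects by $\kappa_i$, $R_0^i$, $\varphi_i$, $f_i$ and $c_i$. Given
weights $w_i\in(0,1]$, let $W_{f,w}$ and $W_{\ell^1}$ be the Kantorovich
distances for the costs
\[
d_{f,w}(x,y)=\sum_{i=1}^nw_i\,f_i(|x^i-y^i|),\qquad
d_{\ell^1}(x,y)=\sum_{i=1}^n|x^i-y^i| .
\]

\begin{thm}[{\bf Contraction for interacting components}]\label{thm2}
Suppose that there are constants $\varepsilon_i\in[0,c_i)$ such that
\begin{equation}\label{gamma}
\sum_{i=1}^nw_i\,|\gamma^i(x)-\gamma^i(y)|\ \le\
\sum_{i=1}^nw_i\,\varepsilon_i\,f_i(|x^i-y^i|)\qquad\mbox{for all }x,y\in\R^d .
\end{equation}
Put $c=\min_i(c_i-\varepsilon_i)$ and $A=2/\min_i(w_i\varphi_i(R_0^i))$. Then for
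all probability measures $\mu,\nu$ on $\R^d$ and all $t\ge0$,
\[
W_{f,w}(\mu p_t,\nu p_t)\le e^{-ct}\,W_{f,w}(\mu,\nu),\qquad
W_{\ell^1}(\mu p_t,\nu p_t)\le Ae^{-ct}\,W_{\ell^1}(\mu,\nu).
\]
\end{thm}

By (\ref{gamma}), $\gamma$ is globally Lipschitz, so (\ref{system}) does not
explode either. Theorem 7 of \cite{Eb} is the above statement under the
additional hypothesis $\lim_{r\to0}r\kappa_i(r)=0$. That hypothesis implies the
integrability condition in (\ref{ass}), and it is strictly stronger.

\begin{example}[{\bf An oscillating drift}]
The drift $b_0^i(x)=-x+\sin(x^2)$ on $\R$ satisfies (\ref{kappa}) and (\ref{ass})
with $\kappa_i(r)=2-4/r$. Since $\sin(x^2)$ rises from $-1$ to $1$ on arbitrarily
short intervals, no function satisfying (\ref{kappa}) has $r\kappa_i(r)\to0$ as
$r\to0$.
\end{example}

\section{Proof for reflection coupling}\label{sec4}

On $(0,\infty)$, the functions $g$ and $f'$ are continuously differentiable
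except for a corner at $R$. We write $g'$ and $f''$ for their right derivatives.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We first show that
\begin{equation}\label{ode}
4f''(r)-r\kappa(r)f'(r)\ \le\ -2\lambda\Phi(r)\ \le\ -2\lambda f(r)
\qquad\mbox{for all }r>0 .
\end{equation}
Since $f'=\varphi g$ and $4\varphi'=-r\kappa^-\varphi$, the left side equals
$4\varphi g'-r\kappa^+\varphi g$, a sum of two non-positive terms. For $r<R$, the
first term is $-2\lambda\Phi$. For $r\ge R$, the second term is
$-r\kappa\varphi/2$. In that case, for $s\in[R_0,R]$ we have
$\varphi(s)=\varphi(r)$ and, by concavity, $\Phi(s)\ge s\,\Phi(r)/r$. So by
(\ref{R}),
\begin{equation}\label{tail}
\frac1\lambda\ \ge\ \frac{\Phi(r)}{r\varphi(r)}\int_{R_0}^Rs\,ds\ \ge\
\frac{4\,\Phi(r)}{r\kappa(r)\varphi(r)} .
\end{equation}
This says that $-r\kappa\varphi/2\le-2\lambda\Phi$, and (\ref{ode}) follows.

Now put $r_t=\|Z_t\|$ and, for $t<T$, $a_t=r_t/|\sigma^{-1}Z_t|$. The process
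$a_t$ is bounded, and $a_t^2\ge1/\alpha$. The function $F(z)=f(\|z\|)$ satisfies
$F(sz)=f(s\|z\|)$ for $s>0$. Its first two derivatives at $z$ along the vector
$z$ are therefore $\|z\|f'(\|z\|)$ and $\|z\|^2f''(\|z\|)$. By (\ref{Z}) and
It\^o's formula, for $t<T$,
\begin{equation}\label{ito}
df(r_t)=2a_tf'(r_t)\,e_t\cdot dB_t+
\Big(\frac{f'(r_t)}{r_t}\,Z_t\cdot G(b(X_t)-b(Y_t))+2a_t^2f''(r_t)\Big)dt .
\end{equation}
(The corner at $R$ is harmless. Apply the formula to the $C^2$ functions
$\delta^{-1}\int_r^{r+\delta}f$. As $\delta\downarrow0$, these and their first
two derivatives tend to $f,f',f''$ pointwise and locally boundedly on
$(0,\infty)$, so dominated convergence applies.) By (\ref{kappa}) and
(\ref{ode}), the drift in (\ref{ito}) is at most
\[
\tfrac12a_t^2\,\big(4f''(r_t)-r_t\kappa(r_t)f'(r_t)\big)\ \le\
-\lambda a_t^2f(r_t)\ \le\ -cf(r_t).
\]
The stochastic integrand in (\ref{ito}) is bounded. Hence, with
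$T_k=\inf\{t\ge0:r_t\le1/k\}$, we get
$\E[S_{t\wedge T_k}\,|\,\mathcal F_s]\le S_{s\wedge T_k}$. As $k\to\infty$,
$T_k\uparrow T$ and $S_{t\wedge T_k}\to S_{t\wedge T}=S_t$ for every $t$. Since
$S\ge0$, Fatou's lemma completes the proof.
\end{proof}

\begin{remark}[{\bf The differential inequality is necessary}]\label{remnec}
Let $\|z\|=|\sigma^{-1}z|$, so that $a_t=\alpha=1$, and let $\kappa$ be the
largest function satisfying (\ref{kappa}). Start the coupling from two points at
distance $r\notin\{0,R\}$. The drift in (\ref{ito}) is then continuous near time
$0$, so $S$ can be a supermartingale only if this drift is initially at most
$-cf(r)$. Taking the supremum over all such pairs of points gives
$4f''(r)-r\kappa(r)f'(r)\le-2\lambda f(r)$.
\end{remark}

\section{Splitting on product spaces}\label{sec5}

Write $b_0=(b_0^1,\dots,b_0^n)$ and $\gamma=(\gamma^1,\dots,\gamma^n)$. For
$h>0$, let $q_h$ be the following Markov kernel: run (\ref{system}) with $\gamma$
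replaced by $0$ for time $h$, and then apply the map $K_h(x)=x+h\gamma(x)$. Each
such step already contracts at the required rate.

\begin{lemma}[{\bf One step}]\label{lemstep}
Under the assumptions of Theorem \ref{thm2},
\[
W_{f,w}(\mu q_h,\nu q_h)\ \le\ e^{-ch}\,W_{f,w}(\mu,\nu).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Each $f_i$ is increasing and $1$-Lipschitz. By the triangle inequality and
(\ref{gamma}),
\[
d_{f,w}(K_hx,K_hy)\ \le\ \sum_iw_i\,(1+h\varepsilon_i)\,f_i(|x^i-y^i|).
\]
Let $(X_0,Y_0)$ be any coupling of $\mu$ and $\nu$. In the $i$-th component, run
the reflection coupling for the drift $b_0^i$, driven by $B^i$. Given
$(X_0,Y_0)$, these $n$ pairs are independent, so $(K_hX_h,K_hY_h)$ is a coupling
of $\mu q_h$ and $\nu q_h$. By Theorem \ref{thm1} for each component,
\[
\E[d_{f,w}(K_hX_h,K_hY_h)]\le
\sum_iw_i\,(1+h\varepsilon_i)\,e^{-c_ih}\,\E[f_i(|X_0^i-Y_0^i|)]
\le e^{-ch}\,\E[d_{f,w}(X_0,Y_0)].
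\]
It remains to minimize over the initial coupling.
\end{proof}

The next lemma is a standard consistency statement. Since the noise is additive,
it can be proved path by path.

\begin{lemma}[{\bf Convergence of the splitting}]\label{lemconv}
For every $t>0$ and every probability measure $\mu$, we have
$\mu q_{t/N}^N\to\mu p_t$ weakly as $N\to\infty$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $h=t/N$, and let $X$ solve (\ref{system}) with $X_0\sim\mu$. Let $\hat X$
start at $X_0$, follow $d\hat X_s=b_0(\hat X_s)\,ds+dB_s$ between the times
$h,2h,\dots$, and jump by the map $K_h$ at these times. Then
$\hat X_t\sim\mu q_h^N$, and the noise cancels in $D=\hat X-X$.

Fix a sample path. Let $L$ be a Lipschitz constant for $b_0$ and $\gamma$ on the
closed $1$-neighbourhood of $X([0,t])$. By continuity of $\gamma(X)$, the Riemann
sum error
\[
\rho_h=\sup_{s\le t}\Big|\,h\sum_{0<kh\le s}\gamma(X_{kh})
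-\int_0^s\gamma(X_u)\,du\,\Big|
\]
tends to $0$ with $h$. Let $\tau=\inf\{s:|D_s|>1\}$. For $s\le\tau\wedge t$,
\[
|D_s|\ \le\ \rho_h+L\int_0^s|D_u|\,du+Lh\sum_{0<kh\le s}|D_{kh-}| .
\]
The right side grows at exponential rate at most $L$ between the times $kh$, and
by a factor at most $1+Lh$ at each of them. Thus $|D_s|\le\rho_he^{2Lt}$ for
$s\le\tau\wedge t$. For small $h$ this bound is less than $1$, which forces
$\tau>t$. Therefore $\hat X_t\to X_t$ almost surely.
\end{proof}

\section{Proof for interacting diffusions}\label{sec6}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $t>0$. Applying Lemma \ref{lemstep} $N$ times, we find couplings $\eta_N$ of
$\mu q_{t/N}^N$ and $\nu q_{t/N}^N$ with
\[
\int d_{f,w}\,d\eta_N\ \le\ e^{-ct}\,W_{f,w}(\mu,\nu)+1/N .
\]
By Lemma \ref{lemconv}, their marginals converge. Hence the sequence $(\eta_N)$
is tight, and any weak limit point $\eta$ is a coupling of $\mu p_t$ and
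$\nu p_t$. The cost $d_{f,w}$ is continuous and non-negative, so
$\int d_{f,w}\,d\eta\le e^{-ct}\,W_{f,w}(\mu,\nu)$. This is the first assertion.
The second follows because $A^{-1}d_{\ell^1}\le d_{f,w}\le d_{\ell^1}$ by
(\ref{basic}).
\end{proof}

\end{document}
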